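\documentclass[11pt,letterpaper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{microtype}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumR}{Assumption [R]}
\newtheorem*{assumG}{Assumption [G]}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cX}{\boldsymbol{\mathcal{X}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
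\newcommand{\toP}{\xrightarrow{P}}

\begin{document}

\title{A short proof of the limit theorem for stochastic recursions on directed random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Markov chain on a directed random graph in which every vertex computes its next value from its own mark, the values of its inbound neighbors, and noise. Fraiman, Lin and Olvera-Cravioto showed that, if the graph can be coupled locally to a marked Galton-Watson tree, then the trajectory of a uniform vertex is close in $L^p$ to that of the root. They also showed that several such trajectories are asymptotically independent, and that under a contraction condition the long-time limit is described by the attracting endogenous solution of a branching fixed-point equation. We give a short proof of all three statements. The coupling error tends to zero in probability because the recursion on a finite tree is continuous in the marks, and a single truncation shows that uniform integrability passes from each step of the chain to the next. The argument needs only continuity in the marks where the original assumes H\"older bounds. We also correct a mismatch of conditionings in the original statement.
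\end{abstract}

\section{Introduction}

A local limit describes almost all vertices of a large graph, but moments can be decided by the few that remain. As an illustration, take the PageRank iteration with damping factor $\lambda \in (0,1)$,
$$R_i^{(k+1)} = 1-\lambda + \sum_{j \to i} \frac{\lambda}{d_j^+} R_j^{(k)}, \qquad R_i^{(0)} = 1,$$
on a star whose $n-1$ leaves point to its center. After one step the value at a uniformly chosen vertex converges in distribution to $1-\lambda$, while its mean converges to $1$. A limit theorem in $L^p$ therefore has two tasks. It must identify the limit, which is a local question, and it must show that exceptional vertices carry no mass, which is a global one.

Fraiman, Lin and Olvera-Cravioto \cite[Theorem~2.6]{FLO} proved such a theorem for a wide class of nonlinear recursions with noise. (Numbered references to \cite{FLO} are to its arXiv version.) They treat both tasks by estimating the difference between the chain on the graph and the chain on the limiting tree. Where the coupling of graph and tree succeeds, they propagate an explicit error through the generations of the tree (Theorem~4.2 and Corollary~4.3 there). Where it fails, they couple all $n$ neighborhoods to trees at once and run a second recursion for the vector of errors (Lemmas~4.4 and 4.5 and Theorem~4.6).

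Our purpose is to prove the theorem without either error recursion. We first take the $L^p$ norm over the noise, with the graph held fixed. The resulting error tends to zero in probability by the continuous mapping theorem. It is also at most the size of the chain on the graph plus the size of the chain on the tree, and the latter has a fixed law. By Vitali's theorem, all that remains is a uniform integrability statement about the graph alone, which follows by induction from one inequality, \eqref{eq:Key} below. No estimate on the event of a failed coupling is needed. We do not recover the explicit bound of \cite[Corollary~4.3]{FLO}, which is not part of the theorem.

The ingredients have precedents. Continuity of finitely many iterations in the local topology is the method of Garavaglia, van der Hofstad and Litvak \cite{GHL} for PageRank and of Lacker, Ramanan and Wu \cite{LRW} for interacting Markov chains. Amini and Wu \cite{AW} recently applied it to economic networks. By itself it gives only weak convergence. The model of \cite{FLO2} is linear and bounded, so the global task does not arise there. Adding uniform integrability to local convergence is a standard device; see \cite[Chapter~2]{Hofstad2} and \cite{PH}. From \cite{FLO} we take the recursive bound on conditional moments (proof of Lemma~4.9) and the idea of truncating before applying an operator norm (Lemma~4.5 and Theorem~4.6). Our contribution is the observation that these two, applied to the chain instead of the coupling error, propagate uniform integrability and make the error estimates unnecessary. For the long-time limit we use the contraction estimate of \cite{FLO} together with Banach's theorem, as in R\"osler's contraction method \cite{Rosler}.

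Section~\ref{S.Form} sets up the chain, and Section~\ref{S.Typical} contains the assumptions on the graph and the theorem. Section~\ref{S.Fixed} recalls the notion of an attracting endogenous solution. All proofs are in Section~\ref{S.Proofs}. The appendix shows why one hypothesis of \cite{FLO} has to be read in the form in which its proofs use it.

\subsection{Form of the recursions} \label{S.Form}

We keep the notation of \cite{FLO} where possible. In a finite directed graph, write $j \to i$ if there is an edge from $j$ to $i$. Vertex $i$ has in-degree $d_i^-$, out-degree $d_i^+$, and an attribute $\mathbf{a}_i$ in a separable metric space $(\mathcal{S}',\rho')$. Its {\em mark} is $\bx_i = (d_i^-,d_i^+,\mathbf{a}_i)$. The space of marks $\mathcal{S} = \mathbb{N}\times\mathbb{N}\times\mathcal{S}'$ carries the metric
$$\rho(\bx,\tilde\bx) = |d^- - \tilde d^-| + |d^+ - \tilde d^+| + \rho'(\mathbf{a},\tilde{\mathbf{a}}),$$
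so marks at distance less than one have the same degrees.

\subsubsection{The chain on a fixed graph}

The chain $\mathbf{R}^{(k)} = (R_i^{(k)})_i$ evolves by
\begin{equation} \label{eq:Chain}
R_i^{(k+1)} = \Phi\left(\bx_i, \zeta_i^{(k)}, \left\{ g(R_j^{(k)},\bx_j), \xi_{j,i}^{(k)} : j \to i \right\}\right), \qquad k \geq 0.
\end{equation}
Here $\Phi$ and $g$ are measurable and real valued, and the braces denote an unordered collection of pairs. The initial values $R_i^{(0)}$, with law $\mu_0$, the vertex noises $\zeta_i^{(k)}$, and the edge noises $\xi_{j,i}^{(k)}$ form three independent i.i.d.\ families. We call all of these variables the {\em inputs}.

Given a generic noise vector $(\zeta,\xi_1,\xi_2,\dots)$ and real numbers $\bv = (v_1,v_2,\dots)$, define the random variables
$$\Phi(\bx,\bv) = \Phi\left(\bx,\zeta,\{v_j,\xi_j : 1 \leq j \leq d^-\}\right), \qquad \Psi(\bx,\bv) = g(\Phi(\bx,\bv),\bx).$$
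For a random variable $Y$ put $\|Y\| = (E[|Y|^p])^{1/p}$. We reserve $\|\cdot\|_p$ for the $\ell_p$ norm of a vector and the corresponding operator norm of a matrix.

\begin{assumR}
For some $p \in [1,\infty)$ and continuous $\sigma_-,\sigma_+,\beta : \mathcal{S} \to [0,\infty)$, the following hold for all $\bx$, $\bv$, $\tilde\bv$, $r$ and $\tilde r$.
\begin{enumerate}[label=\arabic*)]
\item $\|\Phi(\bx,\bv) - \Phi(\bx,\tilde\bv)\| \leq \sigma_-(\bx) \sum_{j=1}^{d^-} |v_j - \tilde v_j|$.
\item $|g(r,\bx) - g(\tilde r,\bx)| \leq \sigma_+(\bx)|r - \tilde r|$.
\item $\|\Phi(\bx,\bv)\| \leq \beta(\bx) + \sigma_-(\bx)\sum_{j=1}^{d^-}|v_j|$.
\item There are finite constants $K,K_0$ for which one of these alternatives holds.
\begin{itemize}
\item[i.] On every graph, $\|C\|_p \leq K$ and $\|C^{(0)}\|_p \leq K_0$, where
$$C_{i,j} = \sigma_-(\bx_i)\sigma_+(\bx_j)1(j \to i), \quad C^{(0)}_{i,j} = \sigma_-(\bx_i)|g(0,\bx_j)|1(j \to i).$$
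\item[ii.] On every graph, $\|\mathbf{R}^{(1)}\|_\infty \leq K$ whenever the initial law is supported in $[-K,K]$.
\end{itemize}
\item As $\tilde\bx \to \bx$, we have $\|\Phi(\tilde\bx,\bv) - \Phi(\bx,\bv)\| \to 0$ and $g(r,\tilde\bx) \to g(r,\bx)$.
\end{enumerate}
\end{assumR}

Items (1)--(4) are those of \cite{FLO}, and (5) is implied by the H\"older bounds assumed there. Loops and parallel edges are allowed. In that case (3) is understood, as in \cite{FLO}, to hold for the update at each vertex $i$, with the sum taken over $j \to i$.

If $(\bY,\tilde\bY)$ is random and independent of the noise, then conditioning on it and using Minkowski's inequality turns (1) and (3) into
\begin{align}
\|\Phi(\bx,\bY) - \Phi(\bx,\tilde\bY)\| &\leq \sigma_-(\bx)\sum_{j=1}^{d^-}\|Y_j - \tilde Y_j\|, \label{eq:Lip}\\
\|\Phi(\bx,\bY)\| &\leq \beta(\bx) + \sigma_-(\bx)\sum_{j=1}^{d^-}\|Y_j\|. \label{eq:Growth}
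\end{align}

\subsubsection{The chain on a random graph}

Now let $G_n$ be a random directed graph on $V_n = \{1,\dots,n\}$, with attributes $\mathscr{A}_n$ and marks $\bX_i$, and let $\sG_n$ be the $\sigma$-algebra generated by the graph and its attributes. The letters $I,I_1,I_2,\dots$ denote independent uniform vertices, independent of $\sG_n$. The inputs are independent of the graph, these vertices, and the trees coupled to them below.

Fix any $\sigma$-algebras $\sF_n \subseteq \sG_n$, and write $\mathbb{P}_n$ and $\mathbb{E}_n$ for probability and expectation given $\sF_n$. The choice in \cite{FLO} is $\sF_n = \sigma(\mathscr{A}_n)$. Another useful choice is $\sF_n = \sG_n$.

\section{Behavior of a typical vertex} \label{S.Typical}

Let $\mathcal{U}$ be the set of finite sequences of positive integers, with the empty sequence $\emptyset$ as root.

\begin{defn}
Let $\{\cX_\bi : \bi \in \mathcal{U}\}$ be independent random marks, identically distributed for $\bi \neq \emptyset$, and let $\cN_\bi$ be the first coordinate of $\cX_\bi$. The {\em delayed marked Galton-Watson tree} $\cT$ grows from $\emptyset$ by giving each node $\bi$ the mark $\cX_\bi$ and the children $(\bi,1),\dots,(\bi,\cN_\bi)$. Edges point from child to parent. We write $\cT^{(k)}$ for generations $0,\dots,k$, with their marks.
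\end{defn}

Run \eqref{eq:Chain} on $\cT$, with the marks $\cX_\bi$ and with inputs independent of the tree. We denote the value of node $\bi$ at time $k$ by $\cR_\bi^{(k)}$, and the law of $\cR_\emptyset^{(k)}$ by $\nu_k$. Up to time $k$ the root is affected only by $\cT^{(k)}$. Likewise, a vertex $i$ of $G_n$ is affected only by its in-neighborhood $\cG_i^{(k)}$, formed by the vertices with a directed path of length at most $k$ to $i$.

\begin{defn} \label{D.Coupling}
The sequence $(G_n)$ has a {\em strong coupling} with $\cT$ if, for all $k,m \geq 1$, one can construct independent copies $\cT_1,\dots,\cT_m$ of $\cT$ jointly with $(G_n,I_1,\dots,I_m)$ so that $\delta_j \toP 0$ as $n \to \infty$ for each $j \leq m$. Here $\delta_j = \infty$ if $\cT_j^{(k)}$ and $\cG_{I_j}^{(k)}$ are not isomorphic as rooted directed graphs. Otherwise the construction supplies an isomorphism $\theta_j : \cT_j^{(k)} \to \cG_{I_j}^{(k)}$, and $\delta_j$ is the largest $\rho$-distance between the mark of a node and the mark of its image.
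\end{defn}

Definition~2.4 of \cite{FLO} implies this one, by taking expectations of the conditional probabilities that appear there. It also asks that the root marks be close in mean, which we do not need. Such couplings are constructed in \cite{Olvera} for directed configuration models and rank-1 inhomogeneous random digraphs.

For $\bx = (d^-,d^+,\mathbf{a})$ put $f_*(\bx) = d^-\sigma_-(\bx)$, and set
$$c = \|f_*(\cX_1)\sigma_+(\cX_1)\|, \qquad c_* = \|f_*(\cX_\emptyset)\|.$$

\begin{assumG}
With $p$ as in Assumption~[R]:
\begin{enumerate}[label=\arabic*)]
\item $(G_n)$ has a strong coupling with $\cT$.
\item The numbers $c$, $c_*$, $\|\beta(\cX_\emptyset)\|$, $\|\sigma_+(\cX_1)\beta(\cX_1)\|$, $\|\sigma_+(\cX_1)\|$ and $\|g(0,\cX_1)\|$ are finite.
\item $\mathbb{E}_n[f_*(\bX_I)^p] \toP E[f_*(\cX_\emptyset)^p]$ and $\mathbb{E}_n[\beta(\bX_I)^p] \toP E[\beta(\cX_\emptyset)^p]$.
\end{enumerate}
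\end{assumG}

\begin{theorem}[Fraiman, Lin and Olvera-Cravioto] \label{T.Main}
Let Assumptions~[R] and [G] hold. Under [R](4)(i) suppose that $\mu_0$ has a finite $p$th moment, and under [R](4)(ii) that it is supported in $[-K,K]$. Write $d_p$ for the Wasserstein distance of order $p$.
\begin{enumerate}[label=\Alph*), leftmargin=*]
\item For each $k \geq 0$, the recursion on the tree coupled to $I$ can be realized on the same probability space as the chain so that
$$\max_{0 \leq r \leq k}\mathbb{E}_n\left[\left|R_I^{(r)} - \cR_\emptyset^{(r)}\right|^p\right] \toP 0, \qquad n \to \infty.$$
Moreover, $\mu_{k,n} = \mathbb{P}_n(R_I^{(k)} \in \cdot\,)$ satisfies $d_p(\mu_{k,n},\nu_k) \toP 0$.

\item For all $k,m \geq 1$ and bounded continuous $f_1,\dots,f_m : \mathbb{R}^{k+1} \to \mathbb{R}$,
$$\lim_{n \to \infty} E\left[\prod_{j=1}^m f_j(R_{I_j}^{(0)},\dots,R_{I_j}^{(k)})\right] = \prod_{j=1}^m E\left[f_j(\cR_\emptyset^{(0)},\dots,\cR_\emptyset^{(k)})\right].$$

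\item If $c < 1$, then the equation
\begin{equation} \label{eq:SFPE}
\cV \stackrel{\mathcal{D}}{=} \Psi\big(\cX_1,(\cV_j)_{j \geq 1}\big)
\end{equation}
has an attracting endogenous solution $\cV$, and $d_p(\nu_k,\nu) \to 0$ as $k \to \infty$, where $\nu$ is the law of
$$\cR^* = \Phi\big(\cX_\emptyset,(\cV_j)_{j \geq 1}\big).$$
In both displays the $\cV_j$ are i.i.d.\ copies of $\cV$, and the mark, the noise and the sequence $(\cV_j)$ are independent.
\end{enumerate}
\end{theorem}

\begin{remark} \label{R.Conditioning}
In \cite{FLO}, condition [G](3) is printed with the empirical averages $n^{-1}\sum_i f_*(\bX_i)^p$ and $n^{-1}\sum_i\beta(\bX_i)^p$, which amounts to $\sF_n = \sG_n$. Part~(A) is stated there with $\sF_n = \sigma(\mathscr{A}_n)$, and the proofs use [G](3) with that same $\sigma$-algebra (see Lemma~4.5, Theorem~4.6 and the proof of Corollary~2.8). Theorem~\ref{T.Main} covers both consistent readings. With $\sF_n = \sigma(\mathscr{A}_n)$ it is the result proved in \cite{FLO}. With $\sF_n = \sG_n$ it gives (A) conditionally on the graph, under the hypothesis exactly as printed.

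The mixed reading is false in general, as the appendix shows. The distinction disappears when the attributes determine the marks, as in the configuration model. It has no bearing on (B), on (C), or on (A) under [R](4)(ii), since we prove these without [G](3).
\end{remark}

\section{Fixed points of branching recursions} \label{S.Fixed}

Let $\cP_p$ be the set of laws on $\mathbb{R}$ with finite $p$th moment. We use two standard facts \cite[Theorems~6.9 and 6.18]{Villani}. Convergence in $(\cP_p,d_p)$ is equivalent to weak convergence together with convergence of the $p$th absolute moments, and $(\cP_p,d_p)$ is complete.

For a law $\eta$, let $\bY$ have i.i.d.\ entries with law $\eta$, and take $\bY$, the marks and the noise to be independent. Define
$$T\eta = \text{law of } \Psi(\cX_1,\bY), \qquad T_*\eta = \text{law of } \Phi(\cX_\emptyset,\bY).$$
Then \eqref{eq:SFPE} reads $T\eta = \eta$. On $\cT$, the values $g(\cR_{(\bi,j)}^{(r)},\cX_{(\bi,j)})$ received by node $\bi$ are computed on disjoint subtrees. They are therefore i.i.d.\ and independent of the mark and noise used at $\bi$. By induction on $r$ their law is $T^r\eta_0$, where $\eta_0$ is the law of $g(\cR_1^{(0)},\cX_1)$. Hence
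\begin{equation} \label{eq:Iterates}
\nu_k = T_*T^{k-1}\eta_0, \qquad k \geq 1.
\end{equation}

Let $\cT'$ be a marked Galton-Watson tree in which every mark, including that of the root, has the law of $\cX_1$. Attach an independent noise vector to each node, and let $\mathscr{T}$ be the $\sigma$-algebra generated by this tree with its marks and noises.

\begin{defn}
A fixed point $\eta$ of $T$ is {\em attracting} if $d_p(T^k\eta',\eta) \to 0$ for every $\eta' \in \cP_p$. It is {\em endogenous} if it is the law of a $\mathscr{T}$-measurable variable $W$ with
\begin{equation} \label{eq:Endo}
W = \Psi\big(\cX'_\emptyset,(W_j)_{j \geq 1}\big) \quad \text{a.s.}
\end{equation}
Here $\Psi$ uses the mark $\cX'_\emptyset$ and the noise of the root of $\cT'$, and $W_j$ is the function $W$ evaluated on the subtree rooted at $j$.
\end{defn}

Endogeny was introduced by Aldous and Bandyopadhyay \cite{AB}. In \cite{FLO} the attracting endogenous solution is the limit of the iteration started from the law of $g(0,\cX_1)$. That law belongs to $\cP_p$, so our solution is the same one.

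\section{Proofs} \label{S.Proofs}

The hypotheses of Theorem~\ref{T.Main} are in force throughout. The first lemma gives finite moments on the tree, and it will also give Part~(C).

\begin{lemma} \label{L.Tree}
If $(Y_j,\tilde Y_j)$, $j \geq 1$, are i.i.d.\ pairs in $L^p$, independent of the marks and the noise, then
\begin{align*}
\|\Phi(\cX_\emptyset,\bY) - \Phi(\cX_\emptyset,\tilde\bY)\| &\leq c_*\|Y_1 - \tilde Y_1\|,\\
\|\Psi(\cX_1,\bY) - \Psi(\cX_1,\tilde\bY)\| &\leq c\,\|Y_1 - \tilde Y_1\|.
\end{align*}
The maps $T$ and $T_*$ send $\cP_p$ into itself, and $\nu_k \in \cP_p$ for all $k$.
\end{lemma}

\begin{proof}
Given that the mark equals $\bx$, \eqref{eq:Lip} bounds the norm of the difference of the two values of $\Phi$ by $f_*(\bx)\|Y_1 - \tilde Y_1\|$. Applying $g$ multiplies this bound by $\sigma_+(\bx)$. Integrating $p$th powers over $\bx$ gives both inequalities. By [R](2), [R](3) and [G](2), the variables $\Phi(\cX_\emptyset,\mathbf{0})$, $\Psi(\cX_1,\mathbf{0})$ and $g(\cR_1^{(0)},\cX_1)$ are in $L^p$. The remaining claims follow by taking $\tilde\bY = \mathbf{0}$ and using \eqref{eq:Iterates}.
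\end{proof}

We turn to the local task. Let $\mathbb{T}_k$ be the set of finite marked trees with labels in $\mathcal{U}$ and depth at most $k$, in which each node of generation less than $k$ has as many children as its mark prescribes. Two trees with different node sets are at distance $1$. Otherwise their distance is $1 \wedge \max_\bi\rho(\bx_\bi,\tilde\bx_\bi)$. This makes $\mathbb{T}_k$ a separable metric space. Fix one family of inputs indexed by $\mathcal{U}$. For $\tau \in \mathbb{T}_k$ and $r \leq k$, let $F_r(\tau)$ be the value of the root at time $r$ when \eqref{eq:Chain} is run on $\tau$ with these inputs.

\begin{lemma} \label{L.Continuity}
$F_r$ is a continuous map from $\mathbb{T}_k$ to $L^p$.
\end{lemma}

\begin{proof}
We may fix the node set. Then $F_r$ is built from the initial values by finitely many operations $(\bx,Y) \mapsto g(Y,\bx)$ and $(\bx,\bY) \mapsto \Phi(\bx,\bY)$. In the second, $\bY$ is a function of inputs independent of the noise being used. By [R](2), \eqref{eq:Lip} and \eqref{eq:Growth}, each operation preserves $L^p$ and is Lipschitz in its random argument, with a constant that is locally bounded in $\bx$.

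It thus suffices to check continuity in $\bx$ with the random argument fixed. This follows from [R](5) by dominated convergence over the law of that argument. Indeed, for $\tilde\bx$ near $\bx$, the quantities $|g(y,\tilde\bx)|$ and $\|\Phi(\tilde\bx,\bv)\|$ are bounded by fixed multiples of $1+|y|$ and $1+\sum_{j \leq d^-}|v_j|$, respectively.
\end{proof}

Fix $k,m \geq 1$ and take the coupling of Definition~\ref{D.Coupling}. Let $\sH_n$ be generated by $\sG_n$ and all the $I_j$, $\cT_j$ and $\theta_j$. Write
$$\|Y\|_{\sH} = \left(E[\,|Y|^p \mid \sH_n]\right)^{1/p}$$
for the norm that averages over the inputs only. We use $\emptyset(j)$ for the root of $\cT_j$.

\begin{lemma} \label{L.Coupling}
The trees $\cT_1^{(k)},\dots,\cT_m^{(k)}$ can be given inputs that, conditionally on $\sH_n$, are independent and have the prescribed laws, in such a way that
$$\left\|R_{I_j}^{(r)} - \cR_{\emptyset(j)}^{(r)}\right\|_{\sH} \toP 0, \qquad 1 \leq j \leq m, \quad 0 \leq r \leq k.$$
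\end{lemma}

\begin{proof}
Let $B_n \in \sH_n$ be the event that all $\delta_j < 1$ and the neighborhoods $\cG_{I_j}^{(k)}$ are pairwise disjoint. We first check that $P(B_n) \to 1$, which is immediate if $m=1$. Call a vertex $i$ {\em small} if $\cG_i^{(k)}$ has at most $M$ vertices, each of out-degree at most $M$ in $G_n$. If $i$ and $i'$ are small and their neighborhoods meet, then $i'$ is reached from a vertex of $\cG_i^{(k)}$ in at most $k$ steps through vertices of out-degree at most $M$. Given $i$, this leaves at most $(k+1)M^{k+1}$ choices of $i'$. Thus
$$P\left(\cG_{I_1}^{(k)} \text{ meets } \cG_{I_2}^{(k)}\right) \leq 2P(I_1 \text{ is not small}) + \frac{(k+1)M^{k+1}}{n}.$$
When $\delta_1 < 1$, the size and the out-degrees of $\cG_{I_1}^{(k)}$ can be read from the finite marked tree $\cT_1^{(k)}$, whose law is fixed. So the right side tends to zero as $n \to \infty$ and then $M \to \infty$.

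On $B_n$, give each node and edge of $\cT_j^{(k)}$ the inputs of its image under $\theta_j$. Off $B_n$, use fresh inputs. No input is assigned twice, so the conditional law is as claimed.

Fix $j$ and put $\tau_n = \cT_j^{(k)}$. On $B_n$ let $\tilde\tau_n$ be the same tree with the marks $\bX_{\theta_j(\bi)}$, and off $B_n$ let $\tilde\tau_n = \tau_n$. On $B_n$ the norm in the statement equals $D(\tilde\tau_n,\tau_n)$, where the deterministic function $D(\tilde\tau,\tau) = \|F_r(\tilde\tau) - F_r(\tau)\|$ is continuous by Lemma~\ref{L.Continuity}. The distance from $\tilde\tau_n$ to $\tau_n$ is at most $\delta_j$, so $(\tilde\tau_n,\tau_n)$ converges in distribution to $(\cT^{(k)},\cT^{(k)})$. The continuous mapping theorem gives $D(\tilde\tau_n,\tau_n) \toP 0$.
\end{proof}

The next lemma settles the global task. All it takes from the coupling is that $\bX_I$ converges in distribution to $\cX_\emptyset$. Define
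$$s_i^{(r)} = \left(E\big[\,|R_i^{(r)}|^p \bigm| \sG_n\big]\right)^{1/p}, \qquad i \in V_n.$$

\begin{lemma} \label{L.UI}
There are events $\Omega_n \in \sF_n$ with $P(\Omega_n) \to 1$ such that, for each $r \geq 0$, the sequence $\{(s_I^{(r)})^p1_{\Omega_n} : n \geq 1\}$ is uniformly integrable.
\end{lemma}

\begin{proof}
Suppose [R](4)(ii) holds. Every point of $[-K,K]^n$ has positive probability under some i.i.d.\ law on that cube, so one step from any such point stays in the cube almost surely. Hence $s_i^{(r)} \leq K$, and $\Omega_n$ can be the whole space.

Suppose [R](4)(i) holds. Put $h = f_*^p + \beta^p$ and $Z = h(\cX_\emptyset)$. By [G](3), if $\epsilon_n \downarrow 0$ slowly enough, then
$$\Omega_n = \{\mathbb{E}_n[h(\bX_I)] \leq E[Z] + \epsilon_n\}$$
has probability tending to one. The variables $Z_n = h(\bX_I)1_{\Omega_n}$ converge in distribution to $Z$ and satisfy $E[Z_n] \leq E[Z] + \epsilon_n$. So $\limsup_n E[(Z_n - M)^+] \leq E[Z] - E[Z \wedge M]$, which vanishes as $M \to \infty$. Thus $(Z_n)$ is uniformly integrable.

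We now use induction on $r$, starting from the constant $s_I^{(0)}$. Given $M > 0$, put
$$w_j = \sigma_+(\bX_j)s_j^{(r)} + |g(0,\bX_j)|, \qquad b_j = 1(w_j > M), \qquad y_j = s_j^{(r)}b_j.$$
Apply \eqref{eq:Growth} and [R](2) conditionally on $\sG_n$, and split the sum according to whether $w_j \leq M$:
\begin{equation} \label{eq:Key}
\begin{split}
s_i^{(r+1)} &\leq \beta(\bX_i) + \sigma_-(\bX_i)\sum_{j \to i}w_j \\
&\leq \beta(\bX_i) + Mf_*(\bX_i) + \big(C\mathbf{y} + C^{(0)}\mathbf{b}\big)_i.
\end{split}
\end{equation}
Any $\sG_n$-measurable vector $\mathbf{z}$ satisfies $\|z_I1_{\Omega_n}\|^p = n^{-1}E[\|\mathbf{z}\|_p^p1_{\Omega_n}]$. The bounds on the operator norms therefore give
\begin{equation} \label{eq:Remainder}
\big\|(C\mathbf{y} + C^{(0)}\mathbf{b})_I1_{\Omega_n}\big\| \leq K\big\|s_I^{(r)}b_I1_{\Omega_n}\big\| + K_0\big\|b_I1_{\Omega_n}\big\|.
\end{equation}
The sequence $w_I1_{\Omega_n}$ is tight, because $\sigma_+(\bX_I)$ and $g(0,\bX_I)$ converge in distribution and $s_I^{(r)}1_{\Omega_n}$ is bounded in $L^p$. Hence $\sup_nE[b_I1_{\Omega_n}] \to 0$ as $M \to \infty$. By the induction hypothesis, for any $\epsilon > 0$ we can choose $M$ so that \eqref{eq:Remainder} is at most $\epsilon$ for all $n$. Then \eqref{eq:Key} gives, for every $n$ and every event $A$,
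$$\big\|s_I^{(r+1)}1_{\Omega_n}1_A\big\| \leq (1+M)\left(E[Z_n1_A]\right)^{1/p} + \epsilon.$$
The right side is bounded, and it is at most $2\epsilon$ for all $n$ once $P(A)$ is small enough. This is uniform integrability at time $r+1$.
\end{proof}

These lemmas give the three parts of the theorem. We postpone the claim about $\mu_{k,n}$ until after Part~(B).

\begin{proof}[Proof of Theorem~\ref{T.Main}(A), first claim]
We may assume $k \geq 1$. Use Lemma~\ref{L.Coupling} with $m = 1$ and $I_1 = I$. For $r \leq k$, the variable $\Delta_n = \|R_I^{(r)} - \cR_\emptyset^{(r)}\|_{\sH}$ tends to zero in probability, and
$$\Delta_n \leq s_I^{(r)} + \big\|\cR_\emptyset^{(r)}\big\|_{\sH}.$$
The last term is a fixed function of $\cT_1^{(k)}$, so its law does not depend on $n$. It is in $L^p$ by Lemma~\ref{L.Tree}. By Lemma~\ref{L.UI}, the sequence $\Delta_n^p1_{\Omega_n}$ is therefore uniformly integrable, and Vitali's theorem gives
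\begin{equation} \label{eq:Lp}
E\left[1_{\Omega_n}\mathbb{E}_n\left[\big|R_I^{(r)} - \cR_\emptyset^{(r)}\big|^p\right]\right] = E\left[1_{\Omega_n}\Delta_n^p\right] \to 0.
\end{equation}
Since $P(\Omega_n) \to 1$, Markov's inequality proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}(B)]
The $m$ root trajectories in Lemma~\ref{L.Coupling} are independent copies of $(\cR_\emptyset^{(r)})_{r \leq k}$. Since $E[1 \wedge |Y|] \leq E[1 \wedge \|Y\|_{\sH}]$, their differences from the trajectories of $I_1,\dots,I_m$ tend to zero in probability. The latter thus converge jointly in distribution to $m$ independent copies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}(A), second claim]
If the coupled tree is independent of $\sF_n$, this is immediate from the first claim. In general we use the usual second moment argument \cite{Sznitman}. For bounded continuous $\varphi$, Part~(B) with $m = 1,2$ shows that $n^{-1}\sum_i\varphi(R_i^{(k)}) \to \int\varphi\,d\nu_k$ in $L^2$. Applying $\mathbb{E}_n$ gives $\int\varphi\,d\mu_{k,n} \toP \int\varphi\,d\nu_k$. By \eqref{eq:Lp} and Lemma~\ref{L.Tree}, the sequence $|R_I^{(k)}|^p1_{\Omega_n}$ is uniformly integrable, so truncation extends this limit to $\varphi(x) = |x|^p$.

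Countably many $\varphi$ determine weak convergence. Every subsequence therefore has a further subsequence along which, almost surely, $\mu_{k,n}$ converges to $\nu_k$ weakly and with its $p$th absolute moment, and hence in $d_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}(C)]
Take the infimum over couplings in Lemma~\ref{L.Tree}. This shows that $T$ is $c$-Lipschitz and $T_*$ is $c_*$-Lipschitz on $(\cP_p,d_p)$. As $c < 1$, Banach's theorem gives a unique fixed point $\eta \in \cP_p$ of $T$, and it is attracting. By \eqref{eq:Iterates}, $\nu_k$ converges in $d_p$ to $\nu = T_*\eta$.

For any $W \in L^p(\mathscr{T})$, the $W_j$ are i.i.d.\ copies of $W$, independent of the mark and noise of the root. The same is true of pairs $(W,\tilde W)$. By Lemma~\ref{L.Tree}, the right side of \eqref{eq:Endo} therefore defines a contraction of $L^p(\mathscr{T})$. The law of its fixed point lies in $\cP_p$ and is fixed by $T$, so it equals $\eta$. Hence $\eta$ is endogenous.
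\end{proof}

\section*{Appendix}

We justify the assertion in Remark~\ref{R.Conditioning} that convergence of the empirical averages does not imply Part~(A) with $\sF_n = \sigma(\mathscr{A}_n)$.

Let $\mathcal{S}' = \{\mathbf{a}\}$, so that $\sigma(\mathscr{A}_n)$ is trivial. Let $G_n$ be the complete directed graph without loops with probability $n^{-2}$, and let it have no edges otherwise. Take $\cX_\emptyset = (0,0,\mathbf{a})$ and $\cX_1 = (0,1,\mathbf{a})$, so that $\cT$ is a single node. This gives a strong coupling. It also meets the additional requirement of \cite{FLO}, since $E[\rho(\bX_I,\cX_\emptyset)] = 2(n-1)/n^2 \to 0$.

Let $p = 1$, start the chain at zero, and choose
$$\Phi(\bx,\bv) = \beta(\bx) = (1+d^-)^2, \qquad g = 0, \qquad \sigma_- = 1, \qquad \sigma_+(\bx) = \frac{1}{1+d^+}.$$
Then [R](1)--(3) hold, $\|C\|_1 \leq 1$ and $C^{(0)} = 0$. The H\"older bounds of \cite{FLO} hold because marks at distance less than one coincide. Condition [G](2) is clear, and the two empirical averages equal their limits whenever $G_n$ has no edges.

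However, $\cR_\emptyset^{(1)} = 1$, while $R_I^{(1)}$ equals $n^2$ with probability $n^{-2}$ and equals $1$ otherwise. Therefore
$$d_1(\mu_{1,n},\nu_1) = \mathbb{E}_n\left[\big|R_I^{(1)} - \cR_\emptyset^{(1)}\big|\right] = 1 - n^{-2},$$
which does not tend to zero.

\end{document}
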